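\documentclass[aps,onecolumn]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lpe}{\lambda_{\rm PE}}

\begin{document}

\title{Reading the Lyapunov exponent of the semi-classical Duffing oscillator from its ordinal patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the driven double-well Duffing oscillator show that permutation entropy rises and falls with the Lyapunov exponent. In the semi-classical regime the two cannot be equal, because quantum noise makes the permutation entropy rate infinite. Here we prove the relation that holds instead, for the five-variable stochastic equations. The divergence cancels when the entropies at two sampling delays are subtracted. The remainder grows with the delay at a rate that lies between two finite-time Lyapunov exponents, up to errors that vanish for long delays. With $\beta^2$ the effective Planck constant, the bounds hold for words of length at least $1/\beta$ and delays up to a multiple of $\log(1/\beta)$. They hold in every stationary state, uniformly over compact ranges of damping and drive. In the classical limit the rate converges to the positive part of the classical exponent. Only the rank order of position samples is used, and we assume no hyperbolicity, mixing or Pesin identity.
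\end{abstract}

\maketitle

\section{Introduction.}

A quantum oscillator coupled to an environment can follow trajectories that trace out a classical chaotic attractor [1,2]. For the Duffing oscillator, the Lyapunov exponent of these trajectories has been computed across the quantum to classical transition [3]. That computation needs two copies of the system driven by the same noise, whereas an experiment records one signal. Trostel, Misplon, Aragoneses and Pattanayak [4] therefore turned to the permutation entropy (PE) of Bandt and Pompe [5]. They found numerically that the PE of words of three inter-event intervals is correlated with the exponent as the damping varies. Later work extended the numerical analysis of the classical oscillator [6].

Existing theory does not cover the semi-classical observation. For deterministic piecewise monotone interval maps, the PE rate equals the Kolmogorov--Sinai entropy [7,8]. For general continuous maps it need not [9], and for smooth attractors a corrected estimator has been tested numerically [10]. Noise changes the growth of PE with the word length $D$ from linear to order $D\log D$ [11--13]. To our knowledge, no theorem recovers a Lyapunov exponent from PE in this noisy regime.

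In this paper we prove such a theorem for the semi-classical Duffing equations. Let $H_D(k)$ be the unnormalized PE of $D$ position samples taken $k$ time units apart. We show that the ordinal exponent
\begin{equation}\label{def}
\lpe(k,D)=\frac1k\left[\frac{H_D(k)}{D}-\frac{H_{kD}(1)}{kD}\right]
\end{equation}
lies between the finite-time Lyapunov exponents at times $k$ and $\lfloor\sqrt k\rfloor$, up to $O(k^{-1/2})$. This gives an ordinal upper bound on the semi-classical exponent, and an exact identity in the classical limit.

Two earlier ideas are close to ours. Fraser [14] and Palu\v{s} [15] estimated the Kolmogorov--Sinai entropy from the decrease of redundancy with delay. Kifer [16] proved that the entropy of a hyperbolic attractor is a limit of entropies of its small random perturbations. The Duffing attractor is not known to be hyperbolic, the quantum noise can degenerate, and we observe only the ranks of one coordinate. Our proof measures how the dynamics amplifies the noise. It therefore reaches the exponent directly, without an identity between exponent and entropy.

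We first describe the oscillator and its stationary states. We then introduce the ordinal patterns and the Lyapunov exponents, prove the relation between them, and discuss its consequences and limits.

\section{The Duffing oscillator.}

The classical oscillator obeys $\ddot x+2\Gamma\dot x+\beta^2x^3-x=(g/\beta)\cos\omega t$. The semi-classical model [3] couples the centroid $(x,p)$ to the spread variables $\mu,\kappa,R$. Put $z=(q,v)=\beta(x,p)$, let $\theta$ be the phase of the drive, and write
\[
S=\begin{pmatrix}\mu&R\\R&\kappa\end{pmatrix},\quad N=S-\tfrac12I,\quad
A=\begin{pmatrix}0&1\\1-3q^2&-2\Gamma\end{pmatrix},\quad
F=\begin{pmatrix}v\\q-q^3-2\Gamma v+g\cos\theta\end{pmatrix}.
\]
With $B$ a standard planar Brownian motion and $\dot\theta=\omega$, the five equations are
\begin{align}
dz&=(F-3\beta^2\mu q\,e_2)\,dt+\beta\sqrt{2\Gamma}\,N\,dB,\label{z}\\
\dot S&=AS+SA^T+\Gamma I-2\Gamma N^2.\label{S}
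\end{align}
We follow [3], where the spread equations contain $x^2$; Ref.~[4] prints $x^3$. Equation (\ref{S}) gives $\frac{d}{dt}\det S=2\Gamma(\frac14-\det S)\tr S$. We work on the invariant set of pure states, $S>0$ and $\det S=\frac14$, and write $X=(z,S,\theta)$.

The parameters $(\Gamma,g,\omega)$ range over a fixed compact subset of $(0,\infty)\times[0,\infty)\times(0,\infty)$. The positive constants $C,c$ may change from line to line. They depend only on this set and on the bound for the read-out noise introduced below. We take $\beta\le\beta_0$ with $\beta_0$ small, and set
\[
t_\beta=c_0\log(1/\beta).
\]
Here $c_0$ is so small that each of the finitely many factors $e^{Ct}$ in the proofs is at most $\beta^{-1/8}$ for $t\le t_\beta$.

A stationary state is an invariant probability law of $X$. Its phase is uniformly distributed, as for a record that is not synchronized to the drive. We do not assume that it is unique or ergodic. Let $m(S)$ be the smallest singular value of $N$.

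\begin{lemma}\label{stat}
Solutions exist for all positive times, and a stationary state exists. There is a fixed compact set $K$ such that every stationary state satisfies
\[
\E(q^4+v^2+|S|^2)\le C,\qquad \Pp(X\notin K)\le C\beta^2,\qquad \Pp(m(S)\le u)\le Cu\quad(u>0).
\]
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the generator, and let $W=\frac12v^2+\frac14q^4+\Gamma qv+(\Gamma^2-\frac12)q^2+1$. Then $W\ge c(1+v^2+q^4)$ and
\[
\nabla W\cdot F=-\Gamma(v^2+q^4-q^2)+(v+\Gamma q)g\cos\theta\le C-\tfrac\Gamma2(v^2+q^4).
\]
With $n=(N^2)_{11}$ we have $\dot\mu=2R+\Gamma-2\Gamma n$, and
\begin{align*}
\mathcal LW&=\nabla W\cdot F-3\beta^2\mu q(v+\Gamma q)+3\beta^2\Gamma q^2n+O(\beta^2|N|^2),\\
\mathcal L(q^2\mu)&=2qv\mu+2\beta^2\Gamma n\mu+q^2\dot\mu,\qquad \mathcal L(\mu^2)=2\mu\dot\mu.
\end{align*}
For $W_\beta=W+\frac32\beta^2q^2\mu+\frac34\beta^4\mu^2$, the terms in $qv\mu$, $q^2n$ and $n\mu$ cancel. This leaves $\mathcal LW_\beta=\nabla W\cdot F+O(\beta^2(1+q^4+|S|^2))$. Also $\mathcal L\tr S\le C(1+q^4)-\Gamma|S|^2$. For a small fixed $b>0$, the function $U=W_\beta+b\tr S$ therefore has compact sublevel sets and satisfies
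\begin{equation}\label{lyap}
\mathcal LU\le C-c(q^4+v^2+|S|^2),\qquad 0\le\beta\le\beta_0.
\end{equation}
This excludes explosion and gives a stationary state by Krylov--Bogoliubov averaging. Moreover, if $V,f\ge0$ and $\mathcal LV\le a-f$, every stationary state has $\E f\le a$ [17]. The moment bound follows.

Choose $u_0$ such that $\mathcal LU\le-1$ where $U\ge u_0$, and a compact $K$ containing $\{U\le u_0+1\}$ for all parameters. Let $\phi$ be smooth and convex, zero below $u_0$ and of slope one above $u_0+1$. Then
\[
\mathcal L\phi(U)=\phi'(U)\mathcal LU+\beta^2\Gamma\phi''(U)|N\nabla_zU|^2\le-\mathbf 1_{X\notin K}+C\beta^2,
\]
which gives the second bound.

The eigenvalues of $S$ have the form $e^{\pm r}/2$, so $|N|\le Cm(S)$ when $m(S)\le\frac14$. It thus suffices to bound $\Pp(|N|\le u)$ for small $u$. Near $N=0$ we have $\dot\mu\ge\Gamma/2$. Let $\chi(S)\ge0$ be a fixed smooth cutoff supported there and equal to one near $N=0$. Let $f(\mu)$ be smooth and nondecreasing, with $|f|\le2u$ and $f'=1$ for $|\mu-\frac12|\le u$. Stationarity gives $\E\frac{d}{dt}(\chi f)=0$, and hence
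\[
\tfrac\Gamma2\Pp(|N|\le u)\le\E[\chi f'\dot\mu]=-\E[f\,\nabla\chi\cdot\dot S]\le Cu\,\E(1+q^2).\qedhere
\]
\end{proof}

From now on $X$ is stationary. A bar denotes the solution of (\ref{z}) and (\ref{S}) with $\beta=0$ and the same initial value, so $\bar z$ is a classical orbit. By (\ref{lyap}), solutions $\bar X$ starting in $K$ stay in a fixed compact set. Let $M(t,s)$ and $\bar M(t,s)$ be the propagators of $\dot y=Ay$ along $X$ and $\bar X$, and write $M(t)=M(t,0)$. Given $X(0)$, the vector
\[
G(t)=\sqrt{2\Gamma}\int_0^t\bar M(t,s)\bar N(s)\,dB(s)
\]
is Gaussian.

\begin{lemma}\label{lin}
Condition on any $X(0)\in K$, and let $\sigma$ be the first time that $|X-\bar X|=1$. Then
\begin{equation}\label{gron}
\E\sup_{s\le t\wedge\sigma}|X-\bar X|^4\le C\beta^4e^{Ct},\qquad
\E\sup_{s\le t\wedge\sigma}|z-\bar z-\beta G|^2\le C\beta^4e^{Ct}.
\end{equation}
For $t\le t_\beta$, outside an event of conditional probability at most $C\beta^{1/2}$,
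\[
\sigma>t,\qquad |z(t)-\bar z(t)-\beta G(t)|\le\beta,\qquad \|M(t)-\bar M(t)\|\le\beta^{1/2}.
\]
\end{lemma}

\begin{proof}
Before $\sigma$ the coefficients are uniformly bounded and Lipschitz. The drifts differ by $O(|X-\bar X|+\beta^2)$ and the noise coefficient is $O(\beta)$. The Gronwall and Burkholder inequalities give the first estimate. The remainder $r=z-\bar z-\beta G$ satisfies
\[
dr=\bar Ar\,dt+O(|z-\bar z|^2+\beta^2)\,dt+\beta\sqrt{2\Gamma}(S-\bar S)\,dB,
\]
so the same inequalities give the second. By Markov's inequality, $\sup_{s\le t}|X-\bar X|\le\beta^{3/4}$ and $|r(t)|\le\beta$ with the stated probability. On that event $\|M(t)-\bar M(t)\|\le C\beta^{3/4}e^{Ct}\le\beta^{1/2}$.
\end{proof}

\section{Ordinal patterns analysis and permutation entropy.}

The semi-classical position has a Brownian component, so its peaks are defined only after a sampling or smoothing rule is chosen. We therefore form words directly from samples,
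\[
Y_i=q(ik)+\beta\eta_i,\qquad i=0,\dots,D-1.
\]
The read-out errors $\eta_i$ are independent and identically distributed, independent of the oscillator, and have second moment at most a fixed constant. They may be zero. The word $\pi$ is the permutation that sorts the $Y_i$, and
\[
H_D(k)=-\sum_\pi P_\pi\log P_\pi .
\]
This is the normalized PE of [4] multiplied by $\log D!$. Lemma~\ref{low} below shows that $Y$ has a density, so ties do not occur.

Divide the line into bins of width $\beta$. Let $J_i=\lfloor Y_i/\beta\rfloor$, let $n_j$ count the samples in bin $j$, and put
\[
\Sigma_D(k)=\E\sum_j\log n_j!.
\]
This is the entropy of random orderings within the bins, and it carries the divergent part of PE. We write $H$ for discrete entropy and $h$ for differential entropy. Comparison with power-law and geometric distributions gives
\begin{equation}\label{int}
H(Z)\le C+4\,\E\log(1+|Z|)\quad(Z\in\mathbb Z^2),\qquad H(Z)\le C+\log(1+\E|Z|)\quad(Z\in\mathbb Z).
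\end{equation}

\begin{lemma}\label{sort}
If $Y$ has a density with finite $h(Y)$, and $D\ge1/\beta$, then
\[
h(Y)-D\log\beta-CD\le H_D(k)-\Sigma_D(k)\le H(J_0,\dots,J_{D-1}).
\]
\end{lemma}

\begin{proof}
Given all the $J_i$, at most $\prod_jn_j!$ words are possible. This proves the upper bound.

Let $Y^\uparrow$ be the sorted vector. Sorting preserves volume on each set where $\pi$ is constant. Given the histogram $\mathbf n=(n_j)$, the vector $Y^\uparrow$ lies in a set of volume $\beta^D/\prod_jn_j!$. Hence
\[
h(Y)=H(\pi)+h(Y^\uparrow\mid\pi)\le H_D(k)+H(\mathbf n)+D\log\beta-\Sigma_D(k).
\]
Compare the law of $n_j$ with the geometric law of ratio $e^{-a_j}$, where $a_j=1+\beta|j|$. Since $\E|Y_i|\le C$,
\[
H(\mathbf n)\le\sum_j\big[a_j\E n_j-\log(1-e^{-a_j})\big]\le CD+C/\beta\le CD.\qedhere
\]
\end{proof}

The word lengths in (\ref{def}) are chosen to make the histogram terms cancel. A block of $kD$ samples at delay one consists of $k$ interleaved blocks of $D$ samples at delay $k$. Their bin counts satisfy $n_j=\sum_rn_j^{(r)}$, and so $1\le n_j!/\prod_rn_j^{(r)}!\le k^{n_j}$. Take logarithms, sum over $j$ and use stationarity. This gives
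\begin{equation}\label{inter}
0\le\frac{\Sigma_{kD}(1)}{kD}-\frac{\Sigma_D(k)}{D}\le\log k,
\end{equation}
however slowly the oscillator explores its attractor.

\section{Lyapunov exponent and linearized dynamics.}

With $\log^+=\max(\log,0)$, define the finite-time exponent along the semi-classical trajectory by
\[
\lambda(t)=\frac{\Lambda(t)}t,\qquad\Lambda(t)=\E\log^+\|M(t)\|.
\]
Stationarity makes $\Lambda$ subadditive. Since $\log^+\|M(t)\|\le C\int_0^t(1+q^2)\,ds$, this variable has root mean square at most $Ct$. In particular $0\le\lambda(t)\le C$. Write $\E_K$ for expectation restricted to the event $X(0)\in K$. Lemmas~\ref{stat} and \ref{lin}, with the Cauchy--Schwarz inequality on the exceptional event, give
\begin{equation}\label{comp}
\big|\E_K\log^+\|\bar M(t)\|-\Lambda(t)\big|\le Ct\beta^{1/4},\qquad1\le t\le t_\beta.
\end{equation}
The same comparison holds when both matrix norms are replaced by the lengths of the first rows, $|\bar M^Te_1|$ and $|M^Te_1|$.

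We observe only the position, so we must check that it sees the expanding direction.

\begin{lemma}\label{angle}
For all $t>0$, $\E\log^+|M(t)^Te_1|\ge\Lambda(t)-C$.
\end{lemma}

\begin{proof}
Let $w$ be a unit vector with $|M(t)w|=\|M(t)\|$. For $0\le s\le1$ write
\[
M(t+s)w=\|M(t)\|\,r(s)\,(\sin\psi(s),\cos\psi(s)),\qquad r(0)=1.
\]
Put $Z=\int_0^1(1+q(t+s)^2)\,ds$. The variational equation gives $|\log r|\le CZ$ and
\[
\dot\psi=\cos^2\psi+2\Gamma\sin\psi\cos\psi+(3q^2-1)\sin^2\psi.
\]
Whatever the value of $q$, we have $\dot\psi\ge\frac12$ in a fixed neighborhood of each multiple of $\pi$. Each such neighborhood is crossed at most once, and at most $CZ$ of them are visited. The time spent with $|\sin\psi|\le u$ is thus at most $CZu$, and $\int_0^1\log|\sin\psi|\,ds\ge-CZ$.

Applying $M(t+s,s)$ to $M(s)w$ shows that
\[
|M(t+s,s)^Te_1|\ge\|M(t)\|\,r(s)\,|\sin\psi(s)|\,/\,\|M(s)\|.
\]
The left side has the law of $|M(t)^Te_1|$ for every $s$. Take $\log^+$, integrate over $s$, and use $\E Z\le C$ and $\Lambda(s)\le C$.
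\end{proof}

The exponent of the full model also allows the spread variables to be perturbed. Let $T(t)$ be the propagator of the linearization of (\ref{z}) and (\ref{S}), with the same noise. Put $\lambda_{\rm sc}^+=\E\lim_{t\to\infty}t^{-1}\log^+\|T(t)\|$. In an ergodic state this is the positive part of the largest semi-classical Lyapunov exponent.

\begin{lemma}\label{full}
For $1\le t\le t_\beta$, $\lambda_{\rm sc}^+\le\lambda(t)+C/t$.
\end{lemma}

\begin{proof}
The drift matrix of the linearization is $O(1+q^2+|S|+|q||S|)$, and its noise coefficients are constants of order $\beta$. Apply It\^o's formula to the logarithm of the length of each column of $T$. With Lemma~\ref{stat}, this bounds the $L^{4/3}$ norm of $\log^+\|T(t)\|$ by $Ct$. Kingman's theorem [18] shows that the limit exists, and that $\lambda_{\rm sc}^+\le t^{-1}\E\log^+\|T(t)\|_*$ for any fixed operator norm $\|\cdot\|_*$.

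For $X(0)\in K$, the propagator $\bar T$ at $\beta=0$ is block triangular. Its centroid block is $\bar M$, and its off-diagonal block has norm at most $e^{C_2t}$ for a constant $C_2$. Its spread block is $\delta S\mapsto\Phi\,\delta S\,\Phi^T$, where $\Phi$ is the propagator of $A_c=\bar A-2\Gamma\bar N$. Equation (\ref{S}) can be written as
\[
\dot{\bar S}=A_c\bar S+\bar SA_c^T+\tfrac\Gamma2I+2\Gamma\bar S^2,
\]
so $y^T\bar S^{-1}y$ decreases along solutions of $\dot y=A_cy$. Both $\bar S$ and its inverse are bounded, and hence $\|\Phi\|\le C$. In the norm $|\delta z|+e^{-C_2t}|\delta S|$ we obtain $\|\bar T(t)\|_*\le\|\bar M(t)\|+C$.

Before $\sigma$, the drift matrices of $T$ and $\bar T$ differ by $O(|X-\bar X|+\beta^2)$. Gronwall's inequality and (\ref{gron}) give $\E_K\sup_{s\le t\wedge\sigma}\|T-\bar T\|^2\le C\beta^2e^{Ct}$. Thus $X(0)\in K$ and $\|T(t)-\bar T(t)\|_*\le1$ outside an event of probability $C\beta^{1/2}$. By H\"older's inequality that event contributes at most $Ct\beta^{1/8}\le C$ to $\E\log^+\|T(t)\|_*$. Now use (\ref{comp}).
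\end{proof}

\section{Results and discussion.}

\subsection{Permutation entropy and the finite-time exponent.}

\begin{theorem}\label{main}
There are constants $C,c_0,\beta_0>0$ with the following property. For all parameters in the chosen compact set, all $0<\beta\le\beta_0$, every stationary state, and all integers $1\le l\le k\le c_0\log(1/\beta)$ and $D\ge1/\beta$,
\begin{equation}\label{thm}
\lambda(k)-\frac{C+\log k}{k}\;\le\;\lpe(k,D)\;\le\;\lambda(l)+C\Big(\frac1l+\frac lk\Big).
\end{equation}
\end{theorem}

We estimate the two sides of Lemma~\ref{sort} in turn.

\subsection{Amplification of the quantum noise.}

\begin{lemma}\label{low}
For $1\le k\le t_\beta$, the vector $Y$ has a density and $h(Y)\ge D\,[\log\beta+\Lambda(k)-C]$.
\end{lemma}

\begin{proof}
Let $I_j=\lfloor2^jq(k)/\beta\rfloor$. We first treat the scale $\beta$, and then all finer scales.

\emph{The scale $\beta$.} Fix $X(0)\in K$ and put $w=\bar M(k)^Te_1$. The variance of the first component of $G(k)$ is
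\[
2\Gamma\int_0^k|\bar N(s)\bar M(s)^{-T}w|^2ds\ge c|w|^2\int_0^1m(\bar S(s))^2ds.
\]
The function $m(S)$ vanishes only at $S=I/2$, where $\dot\mu=\Gamma>0$. The last integral is therefore positive, and by compactness it is at least $c$. By Lemma~\ref{lin}, each value of $I_0$ has conditional probability at most $C/|w|+C\beta^{1/2}$. This is at most $C/|w|$, because $|w|\le e^{Ck}\le\beta^{-1/8}$. The conditional entropy of $I_0$ is thus at least $\log^+|w|-C$. Averaging, and using (\ref{comp}) for first rows and Lemma~\ref{angle}, we get
\begin{equation}\label{coarse}
H(I_0\mid X(0))\ge\Lambda(k)-C.
\end{equation}

\emph{Finer scales.} We show that the binary digits of $q(k)/\beta$ are nearly fair, by freezing the noise coefficient for a short time as in Fournier and Printems [19]. Put
\[
d_j=\log2-H(I_{j+1}\mid I_j,X(0)),\qquad\delta=2^{-j}.
\]
Conditioning also on $X(k-\delta)$ can only increase $d_j$. A coin of bias $p$ has entropy at least $\log2-|2p-1|$. The Markov property and stationarity therefore give
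\begin{equation}\label{digit}
d_j\le\E\sum_{i\in\mathbb Z}|p_{2i}-p_{2i+1}|.
\end{equation}
Here $p_i$ is the probability, given $X(0)$, that $q(\delta)$ lies in the $i$th cell of width $\beta\delta/2$.

Let $j$ exceed a large constant, and put $\rho=\delta^{-1/12}$. By Lemma~\ref{stat}, except with probability $C\delta^{1/12}$ we have $|(z,S)(0)|\le\rho$ and $m(S(0))\ge\delta^{1/4}$. Fix such an initial value. In the ball of radius $2\rho$, the drift and its Lipschitz constant are at most $C\rho^3$, and the noise coefficient is at most $C\beta\rho$. Since $\rho^3\delta=\delta^{3/4}$, the solution $\bar X$ stays in this ball up to time $\delta$. By Doob's inequality, so does $X$, except with probability $C\delta$.

Stop $X$ on leaving the ball. For $s\le\delta$ we have $|S(s)-S(0)|\le C\rho^3\delta$, and Gronwall's inequality bounds the root mean square of $z-\bar z$ by $C\beta\rho\delta^{1/2}$. The variable
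\[
V=\bar q(\delta)+\beta\sqrt{2\Gamma}\,e_1^TN(0)B(\delta)
\]
is Gaussian with standard deviation at least $c\beta\delta^{3/4}$, and
\[
q(\delta)-V=\int_0^\delta(v-\bar v)\,ds+\beta\sqrt{2\Gamma}\int_0^\delta e_1^T(S(s)-S(0))\,dB.
\]
The stopped right side has root mean square at most $C\beta\rho^3\delta^{3/2}=C\beta\delta^{5/4}$. Hence $|q(\delta)-V|\le\beta\delta^{9/8}$ except with probability $C\delta^{1/4}$. The probability that $V$ is within $\beta\delta^{9/8}$ of a cell boundary is at most $C\delta^{1/8}$. So $q(\delta)$ and $V$ lie in the same cell except with probability $C\delta^{1/8}$.

For $V$, with density $f$, the sum in (\ref{digit}) is at most $\int|f(y)-f(y+\beta\delta/2)|\,dy\le C\delta^{1/4}$. Collecting the errors gives $d_j\le C2^{-j/12}$, and thus $\sum_jd_j\le C$.

The sum $\sum_jd_j$ is the mean relative entropy of the conditional law of $q(k)$ with respect to the law obtained by spreading its mass uniformly within each bin. This follows from monotone convergence of relative entropy under refinement of partitions. As the sum is finite, the conditional law has a density, and by (\ref{coarse})
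\[
h(q(k)\mid X(0))=H(I_0\mid X(0))+\log\beta-\sum_jd_j\ge\log\beta+\Lambda(k)-C.
\]
Apply this to successive samples, using the chain rule and the Markov property. Adding independent read-out errors cannot lower the differential entropy.
\end{proof}

\subsection{Counting the binned trajectories.}

\begin{lemma}\label{up}
For $1\le l\le k\le t_\beta$ and $D\ge1/\beta$,
\[
H(J_0,\dots,J_{D-1})\le D\,[k\lambda(l)+C(k/l+l)].
\]
\end{lemma}

\begin{proof}
We adapt the cell counting behind Ruelle's inequality [20], using cells larger than the noise accumulated in time $l$. Let $\epsilon=\beta e^{C_1l}$ with $C_1$ a large constant, and put
\[
Q(t)=\big(\lfloor z(t)/\epsilon\rfloor,\lfloor\theta(t)/\beta\rfloor\big),\qquad\theta(t)\in[0,2\pi).
\]
We claim that
\begin{equation}\label{step}
H(Q(r)\mid Q(0))\le\Lambda(r)+C,\qquad1\le r\le l.
\end{equation}
Given $Q(0)$, the new phase cell takes a bounded number of values. Revealing whether $X(0)\in K$ costs at most $\log2$. Put $z^*=\bar z(r)$ if $X(0)\in K$, and $z^*=0$ otherwise.

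Take two initial values in $K$ with the same $Q(0)$. Taylor's formula and Gronwall's inequality show that their values of $z^*$ differ by
\[
\bar M(r)\,\Delta z(0)+O\big(e^{Cl}(\epsilon^2+\beta)\big)=\bar M(r)\,\Delta z(0)+O(\epsilon),
\]
by the choices of $C_1$ and $c_0$. Either initial value may be used to evaluate $\bar M$. Since $\det\bar M(r)=e^{-2\Gamma r}<1$, at most one singular value of $\bar M(r)$ exceeds one. The possible values of $z^*$ therefore meet at most $C\max(1,\|\bar M(r)\|)$ cells. By (\ref{comp}), specifying $\lfloor z^*/\epsilon\rfloor$ costs at most $\Lambda(r)+C$.

By (\ref{int}), passing from $\lfloor z^*/\epsilon\rfloor$ to $\lfloor z(r)/\epsilon\rfloor$ costs at most $C+4\,\E\log(1+|z(r)-z^*|/\epsilon)$. The event $\{X(0)\in K,\ \sigma>r\}$ contributes at most $C$ to this expectation, by (\ref{gron}) and the choice of $C_1$. Its complement has probability at most $C\beta^{1/2}$. By Cauchy--Schwarz and Lemma~\ref{stat}, it contributes at most $C\beta^{1/4}\log(1/\beta)\le C$. This proves (\ref{step}).

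Split $k$ into $\lfloor k/l\rfloor$ steps of length $l$ and at most one shorter step. Then
\[
H(Q(k)\mid Q(0))\le(k/l)(\Lambda(l)+C)+Cl.
\]
Equation (\ref{int}) also gives $H(J_0\mid Q(0))\le C+\log(\epsilon/\beta)\le Cl$ and $H(Q(0))\le C\log(1/\beta)\le CD$. The lemma now follows from
\[
H(J_0,\dots,J_{D-1})\le H(Q(0))+D\,H(Q(k)\mid Q(0))+D\,H(J_0\mid Q(0)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{sort}, \ref{low} and \ref{up} give
\begin{equation}\label{split}
k\lambda(k)-C\le\frac{H_D(k)-\Sigma_D(k)}D\le k\lambda(l)+C\Big(\frac kl+l\Big).
\end{equation}
At delay one and word length $kD$, the same bounds give $|H_{kD}(1)-\Sigma_{kD}(1)|\le CkD$. Subtract the two entropies per sample, use (\ref{inter}), and divide by $k$.
\end{proof}

\subsection{The semi-classical and classical exponents.}

Theorem~\ref{main} and Lemma~\ref{full} bound the exponent of the full model by the statistics of a single signal.

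\begin{corollary}\label{cert}
Under the conditions of Theorem~\ref{main}, $\lambda_{\rm sc}^+\le\lpe(k,D)+(C+\log k)/k$.
\end{corollary}

The two sides of (\ref{thm}) involve different times. At most delays they agree, and this holds uniformly in the damping.

\begin{corollary}\label{track}
Let $0<\varepsilon<1/2$. For each choice of parameters, $\beta\le\beta_0$ and stationary state,
\[
\sup_{D\ge1/\beta}|\lpe(k,D)-\lambda(k)|\le\varepsilon
\]
for all but at most $C\varepsilon^{-1}\log(1/\varepsilon)$ of the delays $k=2^j\le t_\beta$.
\end{corollary}

\begin{proof}
By subadditivity, $a_j=\lambda(2^j)$ is nonincreasing and lies in $[0,C]$. Take $n=\lceil\log_2(C'/\varepsilon)\rceil$ with $C'$ large, and use $l=2^{j-n}$ in (\ref{thm}). For $j\ge2n$ both error terms are at most $\varepsilon/2$. The estimate can then fail only if $a_{j-n}-a_j>\varepsilon/2$. These differences sum over $j$ to at most $Cn$, so there are at most $2n+2Cn/\varepsilon$ exceptions.
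\end{proof}

The exceptional delays may depend on the parameters, but the bound on their number does not. The corollary thus applies also in windows of $\Gamma$ whose width shrinks with $\beta$. Such windows are where dips of the exponent and quantum-induced chaos were reported [3,4].

For the classical limit, fix the parameters. By Lemma~\ref{stat}, every sequence of stationary states with $\beta\to0$ has a subsequence along which the law of $(z,\theta)$ converges weakly.

\begin{corollary}\label{class}
Suppose that the law of $(z,\theta)$ converges to $\nu$ along a sequence $\beta\to0$. Then $\nu$ is invariant for the classical oscillator. Let $\lambda_{\rm cl}^+$ be the $\nu$-average of the positive part of its largest Lyapunov exponent. Then
\begin{equation}\label{limit}
\lim_{k\to\infty}\ \limsup_{\beta\to0}\ \sup_{D\ge1/\beta}\big|\lpe(k,D)-\lambda_{\rm cl}^+\big|=0.
\end{equation}
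If also $\lambda_{\rm sc}^+\to\lambda_{\rm cl}^+$, then $\sup_{D\ge1/\beta}|\lpe(k,D)-\lambda_{\rm sc}^+|\to0$ for every choice of delays $k(\beta)\to\infty$ with $k(\beta)\le t_\beta$.
\end{corollary}

\begin{proof}
For fixed $t$, Lemmas~\ref{stat} and \ref{lin} show that $z(t)-\bar z(t)\to0$ in probability. Hence $\nu$ is invariant. By (\ref{comp}), $\lambda(t)$ converges to $\lambda_0(t)=t^{-1}\int\log^+\|\bar M(t)\|\,d\nu$. Kingman's theorem gives $\lambda_0(t)\to\lambda_{\rm cl}^+$ as $t\to\infty$. Taking $l=\lfloor\sqrt k\rfloor$ in (\ref{thm}) proves (\ref{limit}).

For the last statement, Corollary~\ref{cert} gives the lower bound. With $l$ fixed, (\ref{thm}) gives $\limsup\sup_D\lpe\le\lambda_0(l)+C/l$. Now let $l\to\infty$.
\end{proof}

Equation (\ref{limit}) holds whether the classical motion is chaotic or regular. It does not require $\nu$ to be a Sinai--Ruelle--Bowen measure.

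\subsection{Word length and range of delays.}

Neither restriction in Theorem~\ref{main} can be dropped. First, $0\le H_D\le D\log D$ gives $k\lpe\le\log D$ for all $k$ and $D$. If $\lambda_{\rm sc}^+$ stays above a positive constant, the lower bound in (\ref{thm}) at $k=\lfloor t_\beta\rfloor$ then requires $D$ to be at least a positive power of $1/\beta$. Words of any fixed length cannot satisfy it.

Second, use $\log n!\ge n\log n-n$ and the concavity of entropy. They give $\Sigma_D(1)/D\ge\log D-1-H(J_0)$, and $H(J_0)\le\log(1/\beta)+C$ by (\ref{int}). With (\ref{split}),
\[
H_D(1)/D\ge\log(\beta D)-C,\qquad D\ge1/\beta.
\]
The ordinary PE rate is therefore infinite for every $0<\beta\le\beta_0$, even when the exponent is negative. Applying this bound at length $kD$ also gives $k\lpe\le\log(1/\beta)+C$ for every $k$. Growth at a positive rate $\lambda$ must end by a delay of order $\lambda^{-1}\log(1/\beta)$, the Ehrenfest time. Our range of delays is optimal up to a constant factor.

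\section{Conclusions.}

We have derived a quantitative relation between permutation entropy and the Lyapunov exponent of the semi-classical Duffing oscillator. Permutation entropy splits into a histogram term, which diverges with the word length, and a term that records how the dynamics amplifies quantum noise. Comparing two delays over the same time span removes the first term. The second bounds the semi-classical exponent from above, follows the finite-time exponent uniformly in the parameters, and gives the positive part of the classical exponent in the limit.

The result concerns exact probabilities of long words of sampled positions, and it is asymptotic in $\beta$. It does not derive the hierarchies of three-letter interval words found in [4], and we give no bound on the record length needed to estimate $\lpe$. Nor do we prove that the infinite-time semi-classical exponent converges to the classical one. That convergence, reported numerically in [3], enters only in the last statement of Corollary~\ref{class}.

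\section{References}

[1] T. Spiller and J. Ralph, The emergence of chaos in an open quantum system. {\it Phys. Lett. A} {\bf 194}, 235 (1994).

[2] T. Brun, I. Percival and R. Schack, Quantum chaos in open systems: a quantum state diffusion analysis. {\it J. Phys. A} {\bf 29}, 2077 (1996).

[3] B. Pokharel et al., Dynamical complexity in the quantum to classical transition. arXiv:1604.02743 (2016).

[4] M. Trostel, M. Misplon, A. Aragoneses and A. Pattanayak, Exploring the complex dynamics of a Duffing oscillator with ordinal patterns analysis. arXiv:1712.08040 (2017).

[5] C. Bandt and B. Pompe, Permutation entropy: a natural complexity measure for time series. {\it Phys. Rev. Lett.} {\bf 88}, 174102 (2002).

[6] I. Gunther, A. K. Pattanayak and A. Aragoneses, Ordinal patterns in the Duffing oscillator: analyzing powers of characterization. arXiv:2011.14829 (2020).

[7] C. Bandt, G. Keller and B. Pompe, Entropy of interval maps via permutations. {\it Nonlinearity} {\bf 15}, 1595 (2002).

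[8] T. Gutjahr and K. Keller, Equality of Kolmogorov--Sinai and permutation entropy for one-dimensional maps consisting of countably many monotone parts. arXiv:1807.07881 (2018).

[9] B. Maga and S. Szepessy, The generic behavior of permutation entropy for continuous maps. arXiv:2611.12789 (2026).

[10] A. Politi, Quantifying the dynamical complexity of chaotic time series. {\it Phys. Rev. Lett.} {\bf 118}, 144101 (2017).

[11] C. Quintero-Quiroz, S. Pigolotti, M. C. Torrent and C. Masoller, Numerical and experimental study of the effects of noise on the permutation entropy. arXiv:1503.07345 (2015).

[12] J. M. Amig\'o, R. Dale and P. Tempesta, Complexity-based permutation entropies: from deterministic time series to white noise. arXiv:2103.11762 (2021).

[13] L. Ricci and A. Politi, Permutation entropy of weakly noise-affected signals. {\it Entropy} {\bf 24}, 54 (2022).

[14] A. M. Fraser, Information and entropy in strange attractors. {\it IEEE Trans. Inf. Theory} {\bf 35}, 245 (1989).

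[15] M. Palu\v{s}, Kolmogorov entropy from time series using information-theoretic functionals. {\it Neural Network World} {\bf 7}, 269 (1997).

[16] Y. Kifer, Entropy via random perturbations. {\it Trans. Amer. Math. Soc.} {\bf 282}, 589 (1984).

[17] S. P. Meyn and R. L. Tweedie, Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes. {\it Adv. Appl. Probab.} {\bf 25}, 518 (1993).

[18] J. F. C. Kingman, Subadditive ergodic theory. {\it Ann. Probab.} {\bf 1}, 883 (1973).

[19] N. Fournier and J. Printems, Absolute continuity for some one-dimensional processes. {\it Bernoulli} {\bf 16}, 343 (2010).

[20] D. Ruelle, An inequality for the entropy of differentiable maps. {\it Bol. Soc. Bras. Mat.} {\bf 9}, 83 (1978).

\end{document}
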